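\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}

\title[Optimal variation bounds]{On optimal variation bounds for the Ornstein--Uhlenbeck semigroup and for products of one-dimensional diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the tensor product of $n$ arbitrary one-dimensional diffusion semigroups, and its variation in $t$ with respect to Taylor's gauge $u^2/\log\log(1/u)$. We prove that this operator is of weak type $(1,1)$ with norm at most $Cn$, where $C$ is absolute. The order $n$ is optimal, and the gauge is optimal already for the Ornstein--Uhlenbeck semigroup on the line. For the variation of order $\rho>2$, the best constant for this class of semigroups has the exact order $n+\sqrt{\log(2+1/(\rho-2))}$.
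\end{abstract}

\maketitle

\section{Introduction}

A variational inequality measures how much a family of operators can fluctuate on its way to a limit. The subject goes back to L\'epingle \cite{Lep} for martingales and to Bourgain \cite{Bou} for ergodic averages. For symmetric diffusion semigroups, $L^p$ bounds with $p>1$ follow from martingale theory \cite{JR,MSZ}. That argument does not reach $p=1$, where the usual tool is an explicit kernel.

Let $\Phi$ be a continuous increasing function in $[0,\infty)$ with $\Phi(0)=0$. For a function $\phi$ in an interval $D$, we let $\|\phi\|_{v(\Phi),D}$ be the infimum of those $A>0$ for which
\[
\sum_i\Phi\big(|\phi(t_i)-\phi(t_{i-1})|/A\big)\le1
\]
whenever $t_0<\dots<t_N$ are points of $D$. The interval is omitted if $D=\R_+$. The choice $\Phi(u)=u^\rho$ gives the ordinary variation, written $v(\rho)$.

Casarino, Ciatti and Sj\"ogren \cite{CCS1} proved that the $v(\rho)$ seminorm of the one-dimensional Ornstein--Uhlenbeck semigroup is of weak type $(1,1)$ for $\rho>2$. They extended this to general Ornstein--Uhlenbeck semigroups in $\R^n$ and disproved it for $\rho=2$ in \cite{CCS2}. Later they obtained weak type jump and oscillation inequalities of order $2$ \cite{CCS3,CCS4}. Nowak \cite{Now} recently proved the weak type $(1,1)$ of the maximal operator for products of Ornstein--Uhlenbeck, Laguerre and Jacobi semigroups. In all these results, the constants depend in an unspecified way on the dimension and the parameters.

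We shall locate the threshold between $\rho>2$ and $\rho=2$, remove all assumptions on the one-dimensional factors, and find the exact order of the constants. The threshold is the gauge found by Taylor \cite{Tay} for Brownian motion, which we take in the convex form
\[
\psi(u)=\int_0^u\frac{s\,ds}{\log\log(e^e+1/s)}\simeq\frac{u^2}{\log\log(e^e+1/u)} .
\]

A one-dimensional diffusion, written in its natural scale, is described by a \emph{string} $(I,m,\kappa)$. Here $I$ is an open interval, and the speed measure $m\ne0$ and the killing measure $\kappa$ are positive Radon measures in $I$. Set
\[
\cE(u,v)=\int u'v'\,dx+\int uv\,d\kappa,\qquad \cE(u)=\cE(u,u),
\]
and let $\mathcal D$ be the completion of the compactly supported Lipschitz functions with respect to $\cE(u)+\int u^2\,dm$. A self-adjoint operator $L\ge0$ in $L^2(m)$ is defined by letting $(1+L)^{-1}f$ be the solution $u\in\mathcal D$ of
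\[
\cE(u,v)+\int uv\,dm=\int fv\,dm,\qquad v\in\mathcal D.
\]
The semigroup $e^{-tL}$ is symmetric and sub-Markovian.

After the change of variable $\int dx/p$, this covers every Sturm--Liouville operator $-w^{-1}(pf')'+qf$ with $p,w>0$, $q\ge0$ and $1/p,\,w,\,qw$ locally integrable. A reflecting endpoint is obtained by prolonging $I$ with a half-line carrying no mass. Atomic measures $m$ give birth and death chains. The Ornstein--Uhlenbeck case is $q=0$ and $p=w=(2\pi)^{-1/2}e^{-x^2/2}$, and then we write $\gamma$ for the measure.

By a \emph{product of $n$ strings} we mean a semigroup
\[
H_t=e^{-tL_1}\otimes\dots\otimes e^{-tL_n},
\]
considered with the measure $m=m_1\otimes\dots\otimes m_n$. Our main result reads as follows.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every product of $n$ strings and all $f\in L^1(m)$,
\begin{equation}\label{mainineq}
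m\{x:\|H_tf(x)\|_{v(\psi)}>\alpha\}\le\frac{Cn}{\alpha}\,\|f\|_{L^1(m)},\qquad\alpha>0.
\end{equation}
\end{theorem}

The same proof handles the other usual functionals. Let $N_\varepsilon(\phi)$ be the supremum of those $N$ for which there are $t_0<\dots<t_N$ with $|\phi(t_i)-\phi(t_{i-1})|>\varepsilon$ for all $i$. For a fixed finite increasing sequence $(s_j)$ and for $\rho>2$, put
\[
\mathcal O(\phi)=\Big(\sum_j\sup_{s_{j-1}\le t\le s_j}|\phi(t)-\phi(s_j)|^2\Big)^{1/2},
\qquad A_\rho=\sqrt{\log\Big(2+\frac1{\rho-2}\Big)} .
\]

\begin{theorem}\label{second}
Inequality \eqref{mainineq} also holds for $\varepsilon N_\varepsilon(H_tf(x))^{1/2}$ and $\mathcal O(H_tf(x))$, uniformly in $\varepsilon$ and $(s_j)$. It holds for $\|H_tf(x)\|_{v(\rho)}$, $\rho>2$, with $Cn$ replaced by $C(n+A_\rho)$.
\end{theorem}

\begin{theorem}\label{sharp}
\textup{(a)} If $\Phi(u)/\psi(u)\to\infty$ as $u\to0$, the $v(\Phi)$ variation of the one-dimensional Ornstein--Uhlenbeck semigroup is not of weak type $(1,1)$.

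\textup{(b)} The $v(\rho)$ variation of that semigroup has weak type $(1,1)$ norm at least $cA_\rho$.

\textup{(c)} For each $n$ there is a product of $n$ strings whose $v(\psi)$ and $v(\rho)$ variations have weak type $(1,1)$ norms at least $cn$.
\end{theorem}

Here $c>0$ is absolute. Thus the best constant for $v(\rho)$, over all products of $n$ strings, is comparable to $n+A_\rho$, and the best constant in the theorem of \cite{CCS1} is comparable to $A_\rho$. A particular product may behave better in $n$: the Euclidean heat maximal operator has weak type norm $O(\log n)$ \cite{SS}. We do not claim that the order $n$ is optimal in the Ornstein--Uhlenbeck case.

The paper is organized as follows. In Section \ref{prelim} we reduce matters to a finite state space. Theorems \ref{main} and \ref{second} will come from Propositions \ref{L2}, \ref{long} and \ref{short}. These deal, respectively, with $L^2$ functions, with the variation across dyadic intervals of time, and with the variation inside such intervals. The last of them rests on Proposition \ref{key}, a one-dimensional substitute for kernel estimates which is the main new point. Because its conclusion is an $L^2$ bound, the contributions of the $n$ coordinates can simply be added. Section \ref{general} extends the $v(\psi)$ estimate to nonsymmetric Ornstein--Uhlenbeck semigroups, and the Appendix contains the proof of Theorem \ref{sharp}.

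Several ideas are borrowed. The use of an obstacle problem in place of the Calder\'on--Zygmund decomposition is taken from Ouyang, Spector and Stockdale \cite{OSS}. The splitting into long and short variations is standard, see \cite{JSW}. Section \ref{secL2} uses Rota's dilation \cite{Rota} as in \cite{JR,MSZ}. The relation between Orlicz endpoints and the growth of L\'epingle's constant is discussed in \cite{ZK}. The factorization of exit times by means of eigenvalues is classical, see \cite{Kent}. Random walk counterexamples were used in \cite{Qian,CCS2}.

\section{Preliminaries}\label{prelim}

Except in Section \ref{general}, all constants, including those implicit in $\lesssim$ and $\simeq$, are absolute. The interval $[x,y]$ may have its endpoints in either order.

Since $\psi$ is convex and $\psi(u)\le u^2$, the functional $v(\psi)$ is a seminorm dominated by $v(2)$. So are $\mathcal O$ and $v(\rho)$ for $\rho>2$. Moreover,
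\begin{equation}\label{rhopsi}
\|\phi\|_{v(\rho)}\lesssim A_\rho\|\phi\|_{v(\psi)} .
\end{equation}
Indeed, we may assume $\rho\le3$. If $\psi(u)\le1$, then $u^{\rho-2}\log\log(e^e+1/u)\lesssim A_\rho^2$, so that $u^\rho\lesssim A_\rho^2\,\psi(u)$.

To count jumps we use the convex functional
\[
\mathcal J_\varepsilon(\phi)=\inf\{\varepsilon\|\phi_0\|_{v(1)}:\ \sup|\phi-\phi_0|\le\varepsilon/4\}.
\]
An increment of $\phi+\phi_1$ larger than $\varepsilon$ forces an increment of $\phi_0$ or of $\phi_1$ larger than $\varepsilon/4$. Hence
\begin{equation}\label{jump}
\varepsilon^2N_\varepsilon(\phi+\phi_1)\lesssim\mathcal J_\varepsilon(\phi)+\|\phi_1\|_{v(2)}^2 .
\end{equation}

Let $D_k=[2^k,2^{k+1}]$. Separating the increments inside some $D_k$ from the others, one finds
\begin{equation}\label{dyadic}
\|\phi\|_{v(2)}^2\lesssim\sum_{k\in\mathbb Z}\Big(\sup_{D_k}|\phi|^2+\|\phi\|_{v(1),D_k}^2\Big).
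\end{equation}
We define the short variation by
\[
Sf(x)=\Big(\sum_k\|H_tf(x)\|_{v(1),D_k}^2\Big)^{1/2}.
\]
With $L=L_1+\dots+L_n$, the Cauchy--Schwarz inequality and the spectral theorem give
\begin{equation}\label{SL2}
\|Sf\|_2^2\le\int_0^\infty t\,\|LH_tf\|_2^2\,dt\le\|f\|_2^2 .
\end{equation}

\subsection*{Reduction to finite strings}
Call a string \emph{finite} if $I$ is bounded, $\kappa$ is finite and $m$ consists of finitely many atoms. It suffices to prove Theorems \ref{main} and \ref{second} for products of finite strings.

To see this, first exhaust $I$ by relatively compact intervals $I_j$. The resolvent of the restricted string, applied to $f$, is the projection in $\mathcal D$ of $(1+L)^{-1}f$ onto $H^1_0(I_j)$. So these resolvents converge strongly. The same is then true of the semigroups, since $e^{-tL}$ is a continuous function of the resolvent, vanishing at $0$.

Next let $I$ be bounded and $m,\kappa$ finite. Then $L^{-1}$ has a uniformly continuous kernel $G_0(x,y)$ which does not depend on $m$. Partition $I$ into short intervals, and let $\pi$ collapse each of them to one of its points. On step functions, the kernel $G_0(\pi x,\pi y)$ gives the inverse operator of the finite string $(I,\pi_*m,\kappa)$. It converges uniformly to $G_0$ as the mesh tends to $0$, and so the semigroups converge again.

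Strong convergence is preserved by tensor products, and the restrictions and averages used do not increase $\|f\|_1$. On a finite set of times, our functionals are lower semicontinuous. By Fatou's lemma the estimates therefore pass to the limit for $f\in L^1\cap L^2$, first for finite and then for countable sets of times. For such $f$, the map $t\mapsto H_tf$ is $C^1$ into $L^2$, so it has a version which is continuous in $t$ for a.e.\ $x$. Finally,
\[
\sup_t|H_tf|\le|H_1f|+C\|H_tf\|_{v(\psi)},
\]
so the maximal operator is of weak type $(1,1)$. By density, the continuous version and all the estimates extend to $f\in L^1$.

\emph{From now until the end of Section \ref{secshort}, all strings are finite.} Then $m$ lives on a finite set $X$. The operator $L$ is symmetric and positive definite in $L^2(m)$, its off-diagonal entries are nonpositive, and $L1\ge0$. The same properties hold for
\begin{equation}\label{root}
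L^{1/2}=\frac1{2\sqrt\pi}\int_0^\infty(1-H_s)\,s^{-3/2}\,ds .
\end{equation}
The next lemma is a finite version of the decomposition in \cite{OSS}.

\begin{lemma}\label{obstacle}
Let $\mathcal A$ be $L$ or $L^{1/2}$, and let $f\ge0$ and $\beta>0$. Then $f=g+\mathcal Au$, where $u\ge0$, $0\le g\le\beta$ and $\|g\|_1\le\|f\|_1$, and where $\Omega=\{u>0\}$ satisfies $m(\Omega)\le\|f\|_1/\beta$.
\end{lemma}

\begin{proof}
Minimize $\frac12\langle\mathcal Au,u\rangle-\langle f-\beta,u\rangle$ over $u\ge0$, and set $g=f-\mathcal Au$. Minimality gives $g\le\beta$, with equality in $\Omega$. Outside $\Omega$ one has $\mathcal Au\le0$, so $g\ge0$. Finally, $\beta\,m(\Omega)\le\|g\|_1=\|f\|_1-\langle u,\mathcal A1\rangle\le\|f\|_1$.
\end{proof}

\section{The case of square integrable functions}\label{secL2}

\begin{proposition}\label{L2}
The functions $\|H_tg\|_{v(\psi)}$, $\mathcal O(H_tg)$ and $\mathcal J_\varepsilon(H_tg)^{1/2}$ have $L^2(m)$ norms at most $C\|g\|_2$.
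\end{proposition}

\begin{proof}
We first show that every finite martingale $M=(M_j)_0^N$ satisfies
\begin{equation}\label{mart}
\E\|M\|_{v(\psi)}^2+\E\,\mathcal O(M)^2+\E\,\mathcal J_\varepsilon(M)\lesssim\E|M_N|^2 .
\end{equation}
For $\mathcal O$ this is Doob's inequality. For $\mathcal J_\varepsilon$, record the value of $M$ at time $0$ and whenever it differs by more than $\varepsilon/4$ from the last recorded value. The resulting step function $\phi_0$ satisfies $\varepsilon\|\phi_0\|_{v(1)}\le4\sum|\Delta\phi_0|^2$, and its increments are orthogonal.

For $v(\psi)$ we may take $M$ real. By Skorokhod's embedding \cite[Chapter 8]{Dur}, $M-M_0$ has the law of a Brownian motion $B$ sampled at increasing stopping times, the last of which, $T$, satisfies $\E T\le\E M_N^2$. The variables $Y_k=2^{-k/2}\|B\|_{v(\psi),D_k}$ are identically distributed. They are a.s.\ finite by Taylor's theorem \cite{Tay}, hence square integrable by Fernique's theorem on Gaussian seminorms \cite{Fer}. The triangle inequality yields
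\[
\|B\|_{v(\psi),[0,T]}\le\sum_k2^{k/2}\mathbf 1_{T>2^k}Y_k\le C\sqrt T+\sum_k2^{k/2}\mathbf 1_{T>2^k}(Y_k-\E Y_k).
\]
Since $Y_k$ is independent of the past at time $2^k$, the last sum has orthogonal terms. Its second moment is at most $C\sum_k2^k\,\mathbb P(T>2^k)\lesssim\E T$. This proves \eqref{mart}.

We may assume $L1=0$. Otherwise, put $a=L1$ and use on $X\times\{\pm1\}$ the operator
\[
F\mapsto(L-a)F(\cdot,\sigma)+\tfrac12a\,\big(F(\cdot,\sigma)-F(\cdot,-\sigma)\big),
\]
which annihilates constants and acts as $L$ on functions odd in $\sigma$. Normalize $m$, and let $Z_t$ be the stationary reversible Markov chain with semigroup $H_t$. Then $M_t=H_{t/2}g(Z_{t/2})$ is a reversed martingale, with $\E|M_t|^2\le\|g\|_2^2$ and $\E[M_t\mid Z_0]=H_tg(Z_0)$. The three functionals in \eqref{mart} are convex, so Jensen's inequality completes the proof.
\end{proof}

\section{The long variation}

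\begin{proposition}\label{long}
Let $f\ge0$, and let $g$ and $\Omega$ be given by Lemma \ref{obstacle} with $\mathcal A=L^{1/2}$. Then
\[
\|H_t(f-g)(x)\|_{v(2)}\lesssim g(x)+Sf(x)+Sg(x),\qquad x\notin\Omega .
\]
\end{proposition}

\begin{proof}
Take a smooth probability density $\chi$ supported in $[1,2]$, and let $\bar H_t=\int\chi(s)H_{ts}\,ds$. The supremum and the total variation of $H_th-\bar H_th$ in $D_k$ are controlled by $\|H_th\|_{v(1),D_k\cup D_{k+1}}$. So \eqref{dyadic} gives $\|H_th-\bar H_th\|_{v(2)}\lesssim Sh$ for any $h$. It remains to consider $\bar H_t(f-g)=\bar H_tL^{1/2}u$.

The function $\xi(s)=\pi^{-1/2}\int_0^s\chi'(r)(s-r)^{-1/2}\,dr$ has Laplace transform $z^{1/2}\widehat\chi(z)$. With $\zeta(s)=s^{3/2}\xi(s)$, we therefore have
\[
\bar H_tL^{1/2}u=\int_0^\infty\zeta(s/t)\,H_su\;s^{-3/2}\,ds .
\]
The function $\zeta$ is smooth and vanishes for $s\le1$. For $s\ge3$ it is a constant multiple of $\int\chi(r)(1-r/s)^{-3/2}\,dr$, which is bounded and monotone. Thus $\zeta$ has finite total variation. Since $H_su\ge0$ and $u(x)=0$, formula \eqref{root} leads to
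\[
\|\bar H_tL^{1/2}u(x)\|_{v(1)}\lesssim\int_0^\infty H_su(x)\,s^{-3/2}\,ds=2\sqrt\pi\,(g-f)(x)\lesssim g(x).\qedhere
\]
\end{proof}

\section{The one-dimensional estimate}\label{sec1d}

In this section we consider one finite string, with set of atoms $X$. Let $p_t(x,y)$ be the kernel of $e^{-tL}$ with respect to $m$.

\begin{proposition}\label{key}
There are kernels $\Psi_t(x,y)$ on $X\times X$, smooth in $t\ge0$, such that
\begin{enumerate}
\item[(i)] $-\partial_tp_t(x,y)\le\Psi_t(x,y)$ for $1\le t\le4$;
\item[(ii)] $(\partial_t+L_y)\Psi_t(x,y)\le0$ for $t>0$;
\item[(iii)] $\Psi_0(x,y)\le0$ for $y\ne x$;
\item[(iv)] the kernel $K(x,y)=\int_0^4|\Psi_t(x,y)|\,dt$ defines an operator in $L^2(m)$ of norm at most $C$.
\end{enumerate}
\end{proposition}

\subsection*{Green functions and exit measures}
Let $J=(a,b)\subset I$ and $z\ge0$. We denote by $G^J_z(x,y)$ the reproducing kernel of $H^1_0(J)$ for the form $\cE(u)+z\int u^2\,dm$, extended by $0$. The superscript is omitted when $J=I$. One has
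\[
G^J_z(x,y)=u_-(x\wedge y)\,u_+(x\vee y),
\]
where $u_-$ and $u_+$ are positive solutions in $J$ of
\begin{equation}\label{ode}
u''=u\,(\kappa+zm),
\end{equation}
vanishing at $a$ and $b$ respectively, with $u_-'u_+-u_-u_+'=1$. Both are convex and monotone.

The string restricted to $J$ has simple eigenvalues $\lambda_1(J)<\lambda_2(J)<\dots$, one for each atom in $J$. We write $\lambda(J)=\lambda_1(J)$, with $\lambda(J)=\infty$ if $J$ contains no atom. The number $1/\lambda(J)$ is the norm of the operator with the positive kernel $G_0^J$. It is therefore continuous in $a$ and $b$, and strictly increasing with $J$ as soon as it is positive.

Extend the orthonormal eigenfunctions to $J$ by $e_j=\lambda_j\int G^J_0(\cdot,y)e_j(y)\,dm(y)$, and take $e_1>0$. The resolvent identity gives
\begin{equation}\label{spectral}
G^J_z(x,y)=G^J_\infty(x,y)+\sum_j\frac{e_j(x)e_j(y)}{z+\lambda_j},
\end{equation}
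where $G^J_\infty(x,y)\ge0$ vanishes if $x$ or $y$ is an atom. So $G^J_z(x,y)$ is the Laplace transform of a measure $p^J(x,y)$ on $[0,\infty)$, which has mass $G^J_\infty(x,y)$ at $0$ and density $p^J_t(x,y)=\sum_je^{-\lambda_jt}e_j(x)e_j(y)$. Convolutions will be taken in the time variable.

For $0<\Lambda<\infty$, we say that a measure \emph{has rate} $\Lambda$ if it is the convolution of $\Lambda e^{-\Lambda t}dt$ with a positive measure. Its density $h$ then satisfies $-h'\le\Lambda h$. The property is preserved by sums and by convolution with positive measures. We call $J=(a,b)$ \emph{balanced at} $x\in J$ if $\lambda(a,x)=\lambda(x,b)$, the value $\infty$ being allowed.

\begin{lemma}\label{exit}
Let $c$ be an endpoint of $J$, and let $x\in\bar J$. Consider the solution of \eqref{ode} which is $1$ at $c$ and $0$ at the other endpoint. Its value at $x$ is the Laplace transform of a positive measure $\omega^J_{x,c}$, and the following hold.
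\begin{enumerate}
\item[(a)] The total masses satisfy $|\omega^J_{x,a}|+|\omega^J_{x,b}|\le1$, and $\int t\,d\omega^J_{x,c}\le|\omega^J_{x,c}|\sum_j1/\lambda_j(J)$.
\item[(b)] If $J_c$ is the open interval between $x$ and $c$ and $\lambda(J_c)<\infty$, then $\omega^J_{x,c}$ has rate $\lambda(J_c)$.
\item[(c)] If $x$ is an atom and $J$ is balanced at $x$, then $\omega^J_{x,c}$ has rate $\lambda(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c=a$ and $x<b$. If $u_+$ is normalized by its slope at $b$, then $u_+(x)$ is a polynomial in $z$, of degree at most the number of atoms in $(x,b)$. It vanishes at each $-\lambda_j(x,b)$. The value in question is thus a positive constant times
\begin{equation}\label{quot}
\prod_j\Big(1+\frac z{\lambda_j(x,b)}\Big)\Big/\prod_j\Big(1+\frac z{\lambda_j(J)}\Big).
\end{equation}
For $\lambda\le\lambda'\le\infty$, the function $(1+z/\lambda')/(1+z/\lambda)$ is the Laplace transform of a probability measure with mean at most $1/\lambda$. By the min-max principle, the counting functions $n_J(s)=\#\{j:\lambda_j(J)\le s\}$ satisfy
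\[
n_J\ge n_{(a,x)}+n_{(x,b)} .
\]
Pairing the factors of \eqref{quot} in increasing order, we get the positivity and the bound for the mean. The bound for the masses follows from the convexity of positive solutions.

The pairing remains possible after multiplication of \eqref{quot} by $1+z/\Lambda$, provided that $n_J\ge n_{(x,b)}+1$ in $[\Lambda,\infty)$. This holds for $\Lambda=\lambda(a,x)$, which proves (b). In the balanced case it also holds in $[\lambda(J),\lambda(a,x))$, where $n_{(x,b)}=0$. This proves (c).
\end{proof}

If $J'\subset J$, the difference $G^J_z(\cdot,y)-G^{J'}_z(\cdot,y)$ solves \eqref{ode} in $J'$. Hence
\begin{equation}\label{dynkin}
p^J(x,y)=p^{J'}(x,y)+\sum_{c\in\partial J'}\omega^{J'}_{x,c}*p^J(c,y),\qquad x\in\bar J'.
\end{equation}
Given $c\in J$, take for $J'$ the part of $J$ on the same side of $c$ as $x$, and write simply $\omega_{x,c}$ for $\omega^{J'}_{x,c}$. Its transform is $G^J_z(x,c)/G^J_z(c,c)$. If $c\in[x,y]$, then \eqref{dynkin} says that $p^J(x,y)=\omega_{x,c}*p^J(c,y)$. The choice $c=y$ shows that $p^J(x,y)\ge0$. It follows that for any $c\in J$
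\begin{equation}\label{through}
p^J(x,y)\ge\omega_{x,c}*\omega_{y,c}*p^J(c,c),\quad\text{with equality if }c\in[x,y].
\end{equation}

When $x$ or $y$ is an atom, we let $V(x,y)$ be the total variation in $\R$ of $t\mapsto p_t(x,y)\mathbf 1_{t>0}$.

\begin{lemma}\label{TV}
One has $V(x,y)\lesssim1/m[x,y]$.
\end{lemma}

\begin{proof}
Let $x\le y$ and $c\in[x,y]$. If $c$ is an atom, $p_t(c,c)$ decreases from $1/m\{c\}$, and \eqref{through} gives
\begin{equation}\label{Vatom}
V(x,y)\le2/m\{c\}.
\end{equation}
For any $c$ with $\Lambda=\lambda(c,y)<\infty$, the measure $\omega_{y,c}$ has rate $\Lambda$. The convolution of $\Lambda e^{-\Lambda t}$ and $e^{-\lambda t}$ is unimodal and at most $\min(1,\Lambda/\lambda)$, so its total variation is at most $4\Lambda/(\Lambda+\lambda)$. By \eqref{spectral} and \eqref{through},
\begin{equation}\label{Vres}
V(x,y)\le4\,|\omega_{y,c}|\,\Lambda\,G_\Lambda(c,c).
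\end{equation}

Choose $x=q_0\le q_1\le\dots\le q_4=y$ such that each $[q_{j-1},q_j]$ has mass at least $M=m[x,y]/4$. Let $\ell$ be the smallest of the four lengths. If $\ell=0$, we use \eqref{Vatom}. Otherwise we may assume by symmetry that the first or the second interval has length $\ell$, and we let $c$ be its left endpoint. Averaging over this interval gives $u(c)^2\le2\ell\int u'^2\,dx+2M^{-1}\int u^2\,dm$ for every $u$, whence
\[
G_\Lambda(c,c)\le2\ell+2/(\Lambda M).
\]
The interval $Y=[q_2-\ell/2,q_3+\ell/2]$ lies in $[c+\ell/2,y)$. Testing with the trapezoid which is supported in $Y$ and equals $1$ in $[q_2,q_3]$, we get $\Lambda\le(4/\ell+\kappa(Y))/M$. Two integrations of \eqref{ode} with $z=0$ show that
\[
|\omega_{y,c}|^{-1}=u_+(c)/u_+(y)\ge1+\ell\,\kappa(Y)/2 .
\]
So $|\omega_{y,c}|\Lambda\le4/(\ell M)$, and the lemma follows from \eqref{Vres}.
\end{proof}

\subsection*{Local intervals}
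Take $u_\pm$ for $J=I$ and $z=1$, and set
\[
R(x)=G_1(x,x),\qquad\theta=\log(u_-/u_+).
\]
The Wronskian relation implies that $R$ and $G_1(x,\cdot)$ are $1$-Lipschitz and that $\theta'=1/R$. In particular $|d\log R/d\theta|\le1$. Also,
\begin{equation}\label{decay}
G_1(x,y)=\sqrt{R(x)R(y)}\;e^{-|\theta(x)-\theta(y)|/2}.
\end{equation}
The interval $B(x)=(x-R(x)/3,\,x+R(x)/3)$ has its closure in $I$. In $B(x)$ one has $|\theta-\theta(x)|\le1/2$ and $G_1(x,\cdot)\ge2R(x)/3$. Integration of \eqref{ode} gives $\int G_1(x,\cdot)\,d(m+\kappa)\le1$, and so
\begin{equation}\label{small}
(m+\kappa)(B(x))\,|B(x)|\le1 .
\end{equation}

We partition $I$ into the intervals $Q_j=\{j/8\le\theta<(j+1)/8\}$, $j\in\mathbb Z$. For $x\in Q_j$ one has $|Q_j|\le e^{1/8}R(x)/8<R(x)/6$. If $x\in Q_j$ is an atom, we put
\[
\delta(x)=\min\big(m(Q_j\cap(-\infty,x]),\ m(Q_j\cap[x,\infty))\big).
\]

Now fix an atom $x$. By moving one endpoint of $B(x)$ towards $x$, we obtain an interval $J=J(x)=(a,b)$ which is balanced at $x$. The two cases are symmetric, and we assume that $a=x-R(x)/3$. Then
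\begin{equation}\label{side}
m[(a+x)/2,\,x]\ge\delta(x).
\end{equation}
Write $\Lambda=\lambda(J)$, $\ell=b-a$ and $d(y)=\min(y-a,b-y)$, and let
\[
\Gamma(y,y')=(y\wedge y'-a)(b-y\vee y')/\ell\le d(y)
\]
be the Green function of $J$ without killing. We have $\Gamma-G^J_0=\int\Gamma(\cdot,s)G^J_0(s,\cdot)\,d\kappa(s)$ and $\Gamma(y,s)\Gamma(s,y')\le\Gamma(y,y')\,\ell/4$. Thus \eqref{small} implies
\begin{equation}\label{gamma}
\tfrac34\,\Gamma\le G^J_0\le\Gamma .
\end{equation}
For any interval $J'\subset J$, it also implies
\begin{equation}\label{trace}
\sum_j\frac1{\lambda_j(J')}=\int G^{J'}_0(y,y)\,dm(y)\le\frac{|J'|}{4\ell}.
\end{equation}
In particular, $\Lambda\ge4$. The next lemma is an inequality of Li--Yau type.

\begin{lemma}\label{LY}
There is an absolute constant $C_0\ge1$ such that
\[
-\partial_tp^J_t(x,y)\le C_0\,\Lambda\,p^J_t(x,y),\qquad y\in X,\quad1\le t\le4 .
\]
\end{lemma}

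\begin{proof}
We may assume $y\in J$. To bound $p^J_t(x,y)$ from below, we apply \eqref{through} with $c$ the midpoint of $J$. By \eqref{gamma}, $|\omega_{y,c}|\ge d(y)/\ell$, and similarly for $x$. By Lemma \ref{exit}(a) and \eqref{trace}, at least three quarters of the mass of $\omega_{x,c}*\omega_{y,c}$ lies in $[0,1)$. Since $\Gamma(c,\cdot)\ge\Gamma(y',\cdot)/2$ for all $y'$, we get from \eqref{gamma} that $e_1(c)\ge\frac38\max e_1\ge\frac38m(J)^{-1/2}$. Hence $p^J_s(c,c)\gtrsim e^{-4\Lambda}/m(J)$ for $0<s\le4$. As $\ell\,m(J)\le1$, we conclude that
\begin{equation}\label{lower}
p^J_t(x,y)\gtrsim\frac{d(x)d(y)}{\ell^2m(J)}\,e^{-4\Lambda}\ge d(x)\,d(y)\,m(J)\,e^{-4\Lambda}.
\end{equation}

Move $a$ and $b$ continuously towards $x$, keeping the interval balanced. Once the eigenvalues on both sides are infinite, this puts no constraint on the motion. By \eqref{trace} the lowest eigenvalue tends to $\infty$, so we meet a balanced $J'\subset J$ with $\lambda(J')=5\Lambda$. Its eigenfunctions are bounded at $y$ by $\lambda_j(J')\,d(y)\,m(J)^{1/2}$, because $G_0^{J'}(y,\cdot)\le d(y)$. Using \eqref{trace} and \eqref{lower}, we find
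\[
|\partial_tp^{J'}_t(x,y)|\le d(x)\,d(y)\,m(J)\sup_{\lambda\ge5\Lambda}\lambda^4e^{-\lambda}\lesssim p^J_t(x,y).
\]
By \eqref{dynkin} and Lemma \ref{exit}(c), the measure $p^J(x,y)-p^{J'}(x,y)$ has rate $5\Lambda$. So $-\partial_t(p^J_t-p^{J'}_t)(x,y)\le5\Lambda\,p^J_t(x,y)$. Adding the two estimates proves the lemma.
\end{proof}

\subsection*{Proof of Proposition \ref{key}}
With $x$, $J$ and $\Lambda$ as above, we define for $y\in X$
\[
r_t(y)=p_t(x,y)-p^J_t(x,y),\qquad\Psi_t(x,y)=C_0\,\Lambda\,p^J_t(x,y)-\partial_tr_t(y).
\]
Then (i) is Lemma \ref{LY}.

By Lemma \ref{exit}(c), for $c\in\{a,b\}$ the measure $\omega^J_{x,c}$ has a density $h_c\ge0$ with $h_c'+\Lambda h_c\ge0$. This density is a finite linear combination of exponentials. Formula \eqref{dynkin} gives $r(y)=\sum_ch_c*p(c,y)$. Since $(\partial_t+L)p_t(c,\cdot)=0$ and $(\partial_t+L)p_t(x,\cdot)=0$, we get
\[
(\partial_t+L)r_t=\sum_ch_c(t)\,p_0(c,\cdot)=-(\partial_t+L)p^J_t(x,\cdot).
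\]
Therefore
\[
(\partial_t+L)\Psi_t(x,\cdot)=-\sum_c\big(C_0\Lambda h_c(t)+h_c'(t)\big)\,p_0(c,\cdot)\le0,
\]
which is (ii). At $t=0$ we have $\partial_tr_t=\sum_ch_c(0)\,p_0(c,\cdot)\ge0$, while $p^J_0(x,y)=0$ for $y\ne x$. This gives (iii).

The first step towards (iv) is the estimate
\begin{equation}\label{near}
K(x,y)\le C_0\,\Lambda\,G^J_0(x,y)+\|r_t(y)\|_{v(1)}\lesssim\min\Big(\frac1{m[x,y]},\,\frac1{\delta(x)}\Big).
\end{equation}
For the term $\Lambda G_0^J$, let $y\in J$. Take the trapezoid $u$ which vanishes at $a$ and $b$ and equals $1$ in $[x,y]$. By \eqref{small},
\[
\Lambda\int_Ju^2\,dm\le\cE(u)\le\frac54\int u'^2\le\frac5{4\,\Gamma(x,y)} .
\]
The integral on the left is at least $m[x,y]$, and at least $\delta(x)/4$ by \eqref{side}. In view of \eqref{gamma}, this term satisfies \eqref{near}.

Lemma \ref{TV}, applied to the strings in $I$ and in $J$, shows that $\|r_t(y)\|_{v(1)}\lesssim1/m[x,y]$. Next we use \eqref{dynkin} starting from $y$. Whether or not $y\in J$, it expresses $r(y)$ as a sum of convolutions of $p(a,x)$ and $p(b,x)$ with positive measures of total mass at most $1$. Hence
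\[
\|r_t(y)\|_{v(1)}\le\max\big(V(a,x),V(x,b)\big).
\]
Here $V(a,x)\lesssim1/\delta(x)$, by Lemma \ref{TV} and \eqref{side}.

For $V(x,b)$ we use the balance once more. Let $\Lambda'=\lambda(x,b)=\lambda(a,x)$. If $\Lambda'=\infty$, then \eqref{side} says that $m\{x\}\ge\delta(x)$, and \eqref{Vatom} applies. Otherwise \eqref{Vres} gives $V(x,b)\le4\Lambda'u(x)$, where now $u=G_{\Lambda'}(x,\cdot)$. In $[a,x]$, write $u=u_1+u_2$ with $u_1''=u_1\kappa$ and $u_2\in H^1_0(a,x)$. This decomposition is orthogonal for $\cE$ in $(a,x)$, so
\[
u(x)=\cE(u)+\Lambda'\int u^2\,dm\ge\Lambda'\int_{(a,x]}(u_2^2+u^2)\,dm\ge\frac{\Lambda'}2\int_{(a,x]}u_1^2\,dm .
\]
The maximum principle and \eqref{gamma} yield $u_1\ge u(x)\,G^J_0(\cdot,x)/G^J_0(x,x)\ge\frac38u(x)$ in $[(a+x)/2,x]$. By \eqref{side}, $\Lambda'u(x)\lesssim1/\delta(x)$, and \eqref{near} is proved.

Since $\delta(y)\le\delta(x)+m[x,y]$, it follows that
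\begin{equation}\label{hilbert}
K(x,y)\lesssim\frac1{\delta(x)+\delta(y)},\qquad x,y\in X .
\end{equation}

Let now $x\in Q_j$ and $y\in Q_l$ with $|j-l|\ge6$. Then $y\notin J(x)$ and $x\notin J(y)$, so that $K(x,y)=K(y,x)=\int_0^4|\partial_tp_t(x,y)|\,dt$. If $c$ is the endpoint of $Q_j$ nearest to $y$, then $p(y,x)=\omega_{y,c}*p(c,x)$. Lemma \ref{TV} and \eqref{decay} give
\[
K(x,y)\le\omega_{y,c}[0,4]\;V(c,x)\lesssim\frac{G_1(y,c)}{R(c)\,\delta(x)}\lesssim\sqrt{\frac{R(y)}{R(x)}}\;\frac{e^{-|j-l|/16}}{\delta(x)} .
\]
Take the geometric mean of this and the same estimate with $x$ and $y$ interchanged, and then the geometric mean of the result and \eqref{hilbert}. We obtain
\[
K(x,y)\lesssim e^{-|j-l|/32}\,k(\delta(x),\delta(y)),\qquad k(s,s')=(ss')^{-1/4}(s+s')^{-1/2}.
\]
By \eqref{hilbert}, this is true also for $|j-l|<6$.

We have $m\{x\in Q_j:\delta(x)\le s\}\le2s$ for all $s$. So if the atoms of $Q_j$ are laid out as consecutive subintervals of $(0,m(Q_j))$, in order of increasing $\delta$, then $\delta\ge s/2$ at the point $s$. The kernel $k$ is decreasing in each variable and homogeneous of degree $-1$, and $\int_0^\infty k(1,s)\,s^{-1/2}\,ds<\infty$. By Schur's test, $k(\delta(x),\delta(y))$ maps $L^2(Q_l,m)$ into $L^2(Q_j,m)$ with norm at most $C$. Summation with the factors $e^{-|j-l|/32}$ proves (iv). \qed

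\section{The short variation}\label{secshort}

We return to a product of $n$ finite strings.

\begin{proposition}\label{short}
Let $f\ge0$ and $\beta>0$, and let $\Omega$ be given by Lemma \ref{obstacle} with $\mathcal A=L$. Then
\[
\int_{\Omega^c}(Sf)^2\,dm\lesssim n^2\beta\,\|f\|_1 .
\]
\end{proposition}

\begin{proof}
Write $f=g+Lu$ as in the lemma. We let the mass of $f$ diffuse, and stop it gradually so that the total stopped mass has density $g$. Precisely, consider $L_\Omega=\mathbf 1_\Omega L\mathbf 1_\Omega+g/u$ in $L^2(\Omega)$, and set
\[
w(t)=e^{-tL_\Omega}(f\mathbf 1_\Omega)\ge0,\qquad\nu_t=-(\partial_t+L)w(t),
\]
where $w$ is extended by $0$ to $\Omega^c$. Then $\nu_t\ge0$, since $\nu_t=gw/u$ in $\Omega$ and $\nu_t=-Lw$ in $\Omega^c$. From $L_\Omega u=f\mathbf 1_\Omega$ we get $\int_0^\infty w\,dt=u$. Thus
\[
M(t)=f\mathbf 1_{\Omega^c}+\int_0^t\nu_s\,ds
\]
increases to $f-Lu=g$. With $M_k=M(2^k)$ and $\mu_k=M_{k+1}-M_k\ge0$, we have
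\begin{equation}\label{muk}
\sum_k\|\mu_k\|_2^2\le\|g\|_2^2\le\beta\|f\|_1 .
\end{equation}

For $T=2^k$ and $t\in D_{k+1}=[2T,4T]$, Duhamel's formula gives
\begin{equation}\label{three}
H_tf=H_tM_k+\int_0^T(H_{t-s}-H_t)\,\nu_s\,ds+H_{t-T}\,w(T).
\end{equation}
Let $a_k,b_k,c_k$ be the $L^2(\Omega^c)$ norms of the total variations in $D_{k+1}$ of these three terms.

Since $t\lambda^2e^{-2t\lambda}\le\lambda e^{-t\lambda}$, we have, with $P_k=H_{2^{k+1}}$,
\[
a_k^2\le\int_{2T}^{4T}t\,\|LH_tM_k\|_2^2\,dt\le\langle(P_k-P_{k+1})M_k,M_k\rangle .
\]
We sum by parts over $k\ge k_0$ and use $0\le M_k\le\beta$, getting
\[
\sum_{k\ge k_0}a_k^2\le\langle P_{k_0}M_{k_0},M_{k_0}\rangle+\sum_{k>k_0}\langle P_k(M_k+M_{k-1}),\mu_{k-1}\rangle\le2\beta\|f\|_1 .
\]

The second term in \eqref{three} equals $\int_0^TLH_{t-s}(M(T)-M(s))\,ds$. Here $\|L^2H_{t-s}\|_{2\to2}\lesssim T^{-2}$, so
\[
b_k\lesssim\frac1T\int_0^T\|M(T)-M(s)\|_2\,ds\lesssim\sum_{l<k}2^{l-k}\|\mu_l\|_2 .
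\]
By \eqref{muk}, $\sum_kb_k^2\lesssim\beta\|f\|_1$.

Because of \eqref{muk}, it only remains to prove that
\begin{equation}\label{ck}
c_k\lesssim n\,\|\mu\|_2,\qquad\text{where }\ \mu=M(5T)-M(T)\le\mu_k+\mu_{k+1}+\mu_{k+2}.
\end{equation}
Dividing each $m_i$ by $T$ multiplies $L$ by $T$, so we may assume $T=1$. Then we must estimate the variation in $[1,3]$ of $v(t)=H_tw(1)\ge0$. Observe that
\begin{equation}\label{onesided}
\|v\|_{v(1),[1,3]}\le v(3)+2\int_1^3(-\partial_tv)_+\,dt\le\int_3^4v\,dt+2\sum_{i=1}^n\int_1^4(L_iv)_+\,dt .
\end{equation}
In $\Omega^c$, where $w$ vanishes, $v(t)=\int_0^tH_\tau\nu_{1+t-\tau}\,d\tau$. So $\int_3^4v\,dt\le\int_0^4H_\tau\mu\,d\tau$ there, and this has $L^2$ norm at most $4\|\mu\|_2$.

The $n$ remaining terms are alike, and we take $i=1$. Let $H'_t$ be the product of the other $n-1$ semigroups. Let $\Psi_t$ and $|\Psi_t|$ denote the integral operators in the first variable given by Proposition \ref{key}. Fix $x\in\Omega^c$ and $t\in[1,4]$, and set
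\[
F(s)=\big(\Psi_{t-s}H'_{t-s}\,w(1+s)\big)(x),\qquad0\le s\le t .
\]
Recall that $w\ge0$. Property (i) gives $L_1v(t,x)\le F(0)$. Property (iii) gives $F(t)\le0$, because $w(1+t,x)=0$. Property (ii) and the symmetry of $L_1$ give
\[
F'(s)\ge-\big(\Psi_{t-s}H'_{t-s}\,\nu_{1+s}\big)(x).
\]
Together, these show that $L_1v(t,x)\le\int_0^t|\Psi_\tau|H'_\tau\nu_{1+t-\tau}(x)\,d\tau$. Integration in $t$ yields
\[
\int_1^4(L_1v)_+\,dt\le\int_0^4|\Psi_\tau|H'_\tau\mu\,d\tau\qquad\text{in }\Omega^c .
\]
Each $H'_\tau$ is a contraction in $L^2$. By Minkowski's inequality, the $L^2$ norm of the right-hand side in $(x_2,\dots,x_n)$ is thus at most $\int K(x_1,y)\,\|\mu(y,\cdot)\|_2\,dm_1(y)$. By (iv), its full $L^2$ norm is at most $C\|\mu\|_2$. Now \eqref{ck} follows from \eqref{onesided}.
\end{proof}

\subsection*{Proof of Theorems \ref{main} and \ref{second}}
Write $f$ as a linear combination of four nonnegative functions. Proposition \ref{short} with $\beta=\alpha/n$ and Chebyshev's inequality give
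\begin{equation}\label{weakS}
m\{Sf>\alpha\}\lesssim n\,\|f\|_1/\alpha,\qquad\alpha>0 .
\end{equation}

Let $\mathcal N$ be one of the functionals in the two theorems. Put $A=A_\rho$ in the case of $v(\rho)$, and $A=1$ otherwise. Apply Proposition \ref{long} to each of the four parts, with $\beta=\alpha/A$. We obtain a set $\Omega$ and a function $g$ with
\[
m(\Omega)\lesssim A\|f\|_1/\alpha,\qquad\|g\|_2^2\lesssim\beta\|f\|_1,
\]
such that $\|H_t(f-g)\|_{v(2)}\lesssim U_1+U_2$ outside $\Omega$. Here $U_1$ is the sum of the short variations of the four parts of $f$, so it satisfies \eqref{weakS}. Further, $\|U_2\|_2^2\lesssim\beta\|f\|_1$ by \eqref{SL2}.

The triangle inequality, or \eqref{jump} in the case of jumps, gives
\[
\mathcal N(H_tf)\lesssim U_3+\|H_t(f-g)\|_{v(2)},
\]
where $\|U_3\|_2\lesssim A\|g\|_2$ by Proposition \ref{L2} and \eqref{rhopsi}. Hence
\[
m\{\mathcal N(H_tf)>\alpha\}\lesssim\Big(\frac A\alpha+\frac n\alpha+\frac{A^2\beta}{\alpha^2}\Big)\|f\|_1\lesssim\frac{n+A}\alpha\,\|f\|_1 .
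\]
Both theorems are proved. \qed

\section{The nonsymmetric Ornstein--Uhlenbeck case}\label{general}

Let $\mathcal H_t$ be generated by $\frac12\operatorname{tr}(Q\nabla^2)+\langle Bx,\nabla\rangle$ in $\R^n$, where $Q$ is positive definite and the eigenvalues of $B$ have negative real parts. Let $\gamma_\infty$ be its invariant measure. In this section, constants depend on $n$, $Q$ and $B$.

\begin{proposition}
The operator $f\mapsto\|\mathcal H_tf\|_{v(\psi)}$ is of weak type $(1,1)$ for $\gamma_\infty$.
\end{proposition}

\begin{proof}
We quote the following from \cite[Sections 5 and 6]{CCS3}; see also \cite[Theorems 4.3 and 6.1]{CCS2}. There are balls $B(x_j,6/(1+|x_j|))$ with bounded overlap, in each of which the density of $\gamma_\infty$ varies by a bounded factor. They carry cutoff functions $0\le r_j,\tilde r_j\le1$ with these two properties.

First, the $v(1)$ seminorms of $\mathcal H_tf$ in $[1,\infty)$ and of $\mathcal H_tf-\sum_j\tilde r_j\mathcal H_t(fr_j)$ in $(0,1]$ are of weak type $(1,1)$ for $\gamma_\infty$. Second, with $T_j=\min(1,|x_j|^{-2})$, the $v(1)$ seminorm of $\tilde r_j\mathcal H_t(fr_j)$ in $[T_j,1]$ is bounded on $L^1(dx)$, uniformly in $j$.

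It is therefore enough to treat $\tilde r_j\mathcal H_t(fr_j)$ for $t\le T_j$, with Lebesgue measure and uniformly in $j$. Let $F(A,\cdot)$ be the centered Gaussian density with covariance $A$. The Lebesgue kernel of $\mathcal H_t$ is $t^{-n/2}F(A_t,(x-y)/\sqrt t+b_t)$, where
\[
A_t=\frac1t\int_0^te^{sB}Qe^{sB^*}\,ds,\qquad b_t=\frac{e^{tB}x-x}{\sqrt t}.
\]
For $x$ in the $j$th ball and $t\le T_j$,
\[
|A_t-Q|+t|\partial_tA_t|+|b_t|+t|\partial_tb_t|\lesssim(1+|x_j|)\sqrt t\lesssim1 .
\]
So the difference between this kernel and $t^{-n/2}F(Q,(x-y)/\sqrt t)$ has a $t$ derivative bounded by $C(1+|x_j|)\,t^{-(n+1)/2}e^{-c|x-y|^2/t}$. The integral of this bound over $x\in\R^n$ and $0<t\le T_j$ is at most $C$, so the $v(1)$ seminorm of the difference is bounded on $L^1$. After a linear change of variables, the comparison kernel is the Euclidean heat kernel, to which Theorem \ref{main} applies.
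\end{proof}

\section*{Appendix. Proof of Theorem \ref{sharp}}

\subsection*{Parts (a) and (b)}
Take an infinite sequence of independent symmetric signs on $(\R,\gamma)$. It tends weakly to $0$ in $L^2(\gamma)$, and each $H_t$ is compact. Given $N$ and $\eta>0$, set $t_0=1$. We can then choose alternately signs $\epsilon_j$ from the sequence and times $t_j<t_{j-1}$ such that
\[
\|H_t\epsilon_j\|_2<\eta\ \text{ for }t\ge t_{j-1},\qquad\|H_t\epsilon_j-\epsilon_j\|_2<\eta\ \text{ for }t\le t_j .
\]
The function $f=N^{-1/2}\sum_1^N\epsilon_j$ satisfies $\|f\|_1\le1$. As $\eta\to0$, the vector $(H_{t_k}f)_{k=0}^N$ converges in law to $W$, the simple random walk with $N$ steps of size $N^{-1/2}$. By \cite[Theorem 1]{LL},
\[
\|W\|_{v(2)}^2/\log\log N\to2\quad\text{in probability as }N\to\infty .
\]

For $\rho$ near $2$, take $N=\lfloor e^{1/(\rho-2)}\rfloor$. H\"older's inequality gives
\[
\|W\|_{v(\rho)}\ge N^{1/\rho-1/2}\|W\|_{v(2)}\gtrsim A_\rho
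\]
with probability at least $3/4$. For other $\rho$, take $N=1$. This proves (b).

For (a), fix $\alpha>0$ and $\tau>0$. The increments of $W$ larger than $\tau$ contribute at most $\tau^{-1}\|W\|_{v(3)}^3$ to any sum $\sum|\Delta W|^2$. This quantity is bounded in probability, by \eqref{rhopsi} and \eqref{mart}. So with probability tending to $1$, there is a sequence of times whose increments of size at most $\tau$ satisfy $\sum|\Delta W|^2\ge\log\log N$. Nonzero increments are at least $N^{-1/2}$. For large $N$, the same increments thus give
\[
\sum\Phi(|\Delta W|/\alpha)\gtrsim\alpha^{-2}\inf_{0<u\le\tau/\alpha}\Phi(u)/\psi(u).
\]
The sum exceeds $1$ if $\tau$ was chosen small enough. For every $\alpha$ there is therefore an $f$ with $\|f\|_1\le1$ and $\gamma\{\|H_tf\|_{v(\Phi)}\ge\alpha\}\ge1/2$, and (a) follows.

\subsection*{Part (c)}
Let $I=\R$ and $\kappa=0$. An atom of mass $M$ then jumps to a neighbouring atom at distance $d$ with rate $1/(Md)$, so every finite irreducible birth and death chain is a string.

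Take two central states $0$ and $1$, each of mass $1/2$, with jump rate $a/2$ between them. On the outer side of each, attach a path of $2N$ states with masses $\eta,\eta^2,\dots,\eta^{2N}$ and inward jump rates $N$. By reversibility, the outward rates are $O(\eta N)$. Start the chain $\lceil sN\rceil$ steps outside the central state $\sigma$, where $1\le s\le2$. Let first $\eta\to0$ and then $N\to\infty$. In the limit, the chain reaches $\sigma$ at time $s$ and stays in $\{0,1\}$ afterwards. So the heat kernel between the starting point and $\sigma'\in\{0,1\}$ tends to
\[
0\quad\text{for }t<s,\qquad\qquad1+(-1)^{\sigma+\sigma'}e^{-a(t-s)}\quad\text{for }t>s .
\]

Form the product of $n$ such strings with $a_i=b^{2i+1}$, where $b$ is large. The cube $\{0,1\}^n$ has measure $1$. For $\sigma$ in the cube, put $s(\sigma)=1+\sum_i\sigma_ib^{-2i}$. Let $y(\sigma)$ be the point whose $i$th coordinate is the starting point belonging to $\sigma_i$ and $s(\sigma)$. Let $f\,dm$ give mass $2^{-n}$ to each $y(\sigma)$, so that $\|f\|_1=1$. In the limit, $H_{1/2}f$ vanishes on the cube.

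Fix $\sigma'$ in the cube and an index $j$ with $\sigma'_j=1$. There are $2^{n-j}$ points $\sigma$ which first differ from $\sigma'$ at the index $j$. For each of them, $s(\sigma')-s(\sigma)\sim b^{-2j}$ as $b\to\infty$. At time $s(\sigma')$, the $i$th factor of the limiting kernel between $y(\sigma)$ and $\sigma'$ therefore tends to $2$ if $i<j$, and to $1$ if $i\ge j$. The contribution of these points to $H_{s(\sigma')}f(\sigma')$ thus tends to
\[
2^{-n}\,2^{n-j}\,2^{j-1}=1/2 .
\]
At least half of the points $\sigma'$ have $\sum_j\sigma'_j\ge n/2$. For suitable $b$, $N$ and $\eta$, we conclude that
\[
H_{s(\sigma')}f(\sigma')-H_{1/2}f(\sigma')>n/5
\]
on a set of measure at least $1/2$. A single increment is controlled by $v(\rho)$ and by $v(\psi)$, so (c) is proved. \qed

\end{document}
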